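# Optimal interior gradient estimates for the scalar curvature equation and related curvature quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, in every dimension, that the gradient of an admissible graph of prescribed positive scalar curvature is bounded in the interior by the exponential of a linear function of the height. The exponent in Korevaar's estimate is quadratic. The linear bound also holds for the quotients $\sigma_k/\sigma_l$ with $k-l\le2$. Examples show that it is optimal for constant scalar curvature, and that it fails when the curvature is not bounded away from zero.

## 1. Introduction

Let $\Sigma\subset\mathbf R^{n+1}$ be the graph of a smooth function $u$ on the unit ball $B_1\subset\mathbf R^n$, $n\ge2$. Let $\kappa=(\kappa_1,\dots,\kappa_n)$ be its principal curvatures with respect to the upward normal, and let $\sigma_j$ be the $j$-th elementary symmetric polynomial, with $\sigma_0=1$. We consider the equation
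$$\Big(\frac{\sigma_k}{\sigma_l}\Big)^{1/(k-l)}(\kappa)=\psi(x),\qquad 0\le l<k\le n,\tag{1.1}$$
where $\psi$ is smooth and positive. A solution is *admissible* if $\kappa$ lies everywhere in the cone
$$\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}.$$
For $k=1$, (1.1) is the mean curvature equation. For $k=2$ and $l=0$ it is the scalar curvature equation
$$\sigma_2(\kappa)=\psi^2.\tag{1.2}$$

An interior gradient estimate bounds $|Du(0)|$ in terms of the height $M=\sup(u-u(0))$. For minimal graphs one has
$$|Du(0)|\le e^{C(1+M)}.\tag{1.3}$$
This is due to Finn [F] for $n=2$ and to Bombieri, De Giorgi and Miranda [BDM] for all $n$. Finn also showed that the form of (1.3) cannot be improved. See [GT, Chapter 16] for prescribed mean curvature.

For $k\ge2$ the interior gradient estimate was found by Korevaar [K], using the maximum principle. Extensions and other proofs are in [L, T, W, CXZ]. Korevaar's method gives
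$$|Du(0)|\le e^{C(1+M^2)}.\tag{1.4}$$
This estimate is used in the recent regularity theory for (1.2) [FS, QY]. Fan and Shankar [FS, §5.2] point out that no example decides whether the quadratic exponent is optimal for (1.2). They expect that nothing better than a linear exponent can hold.

Here we settle this question. We prove (1.3) for the scalar curvature equation, and more generally for (1.1) when $k-l\le2$. We show that (1.3) is optimal for graphs of constant scalar curvature. We also determine how the coefficient of $M$ depends on $\inf\psi$ in (1.2). It grows like $(\log(1/\inf\psi))^{1/2}$, so that (1.3) is false in the degenerate case.

The proof compares two bounds for the measure $\sigma_{k-1}\,dA$ of the set where the graph is steep. The upper bound comes from the divergence structure of the Newton tensors, tested against a Gaussian weight. The lower bound comes from a Sobolev inequality on the lift of $\Sigma$ by its unit normal. Qiu [Q] used this lift to prove curvature estimates for (1.2) when $n=3$, in which case it has bounded mean curvature. We work instead with a tensor version of Brendle's argument [B], which needs no such bound.

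Section 2 contains the statements and Section 3 some basic inequalities. The upper bound is proved in Section 4, and the lower bound and the gradient estimates in Section 5. The examples are constructed in Section 6.

## 2. Main results

We assume that
$$\psi\ge\psi_0>0,\qquad \psi+|D\psi|\le\Lambda\qquad\text{in }B_1.\tag{2.1}$$
We also assume that, for some $M\ge0$,
$$\text{either}\quad u\le u(0)+M\ \text{ in }B_1,\qquad\text{or}\quad u\ge u(0)-M\ \text{ in }B_1.\tag{2.2}$$

**Theorem 2.1.** *Let $u$ be a smooth admissible solution of (1.2), and suppose (2.1) and (2.2) hold. Put $K=\log(e+1/\psi_0)$. Then*
$$|Du(0)|\le\exp\big\{C\sqrt K\,(M+\sqrt K)\big\},\tag{2.3}$$
*where $C$ depends only on $n$ and $\Lambda$.*

**Theorem 2.2.** *Let $k-l\le2$. Let $u$ be a smooth admissible solution of (1.1), and suppose (2.1) and (2.2) hold. Then (1.3) holds, with $C$ depending only on $n$, $\Lambda$ and $\psi_0$.*

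*Remark 2.1.* Korevaar's estimate assumes an upper bound for $u$. In our theorems a bound from either side is enough. On a ball $B_R$ one applies them to $u(Rx)/R$ and $R\psi(Rx)$.

For the equation $\sigma_k=\psi^k$ with arbitrary $k$, the linear bound holds outside a set of small curvature measure. We write $\Sigma_r$ for the set of points of $\Sigma$ at Euclidean distance less than $r$ from $(0,u(0))$.

**Theorem 2.3.** *Let $l=0$ or $k-l\le2$. Let $u$ be a smooth admissible solution of (1.1), and suppose (2.1) and (2.2) hold. Put $w=\log\sqrt{1+|Du|^2}$. Then for every $\beta\ge1$,*
$$\int_{\Sigma_{1/4}\cap\{w\,\ge\,C\sqrt\beta(M+\sqrt\beta)\}}\sigma_{k-1}\,dA\le Ce^{-\beta/10}.\tag{2.4}$$
*The constant $C$ depends only on $n$ and $\Lambda$ if $l=0$, and also on $\psi_0$ if $l\ge1$.*

The next theorem shows that (2.3) is sharp in both $M$ and $K$, once $M$ exceeds a fixed multiple of $K$.

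**Theorem 2.4.** *Let $n\ge3$. There are positive constants $\rho,K_0,C$, depending only on $n$, with the following property. Let $K=0$ or $K\ge K_0$, and let $M\ge5K+K_0$. Then there is a smooth function $\psi$ on $B_\rho$, constant if $K=0$, with*
$$\psi\ge C^{-1}e^{-K},\qquad\psi+|D\psi|\le C,$$
*and a smooth admissible solution of (1.2) in $B_\rho$ such that*
$$|u|\le M+1,\qquad\sup_{B_{\rho/2}}|Du|\ge\exp\big\{\tfrac18M\sqrt{1+K}\big\}.$$

*Remark 2.2.* The case $K=0$ confirms the expectation of Fan and Shankar. The choice $M=5K+K_0$ gives gradients of size $\exp(cM^{3/2})$. Hence no bound $\exp\{C(1+M)^\gamma\}$ with $\gamma<3/2$ can hold independently of $\psi_0$. Theorem 2.2 is also optimal for every $k\le n-1$; see Remark 6.1.

*Remark 2.3.* We do not prove the pointwise bound (1.3) when $k-l\ge3$. For $l=0$ the restriction is needed only in Lemma 3.1(ii). We also leave open the best exponent for (1.2) that is uniform in $\psi_0$.

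## 3. Basic inequalities

In Sections 3–5 the hypotheses of Theorem 2.3 are in force, $u(0)=0$, and $m=k-l$. Positive constants $c,C$ have the dependence stated in that theorem.

Points of $\mathbf R^{n+1}$ are written $X=(x,t)$. The symbol $D$ denotes Euclidean differentiation, while $\nabla$ and $\operatorname{div}$ are taken on $\Sigma$. Integrals are over $\Sigma$ with respect to area, unless otherwise indicated.

Let $\nu$ be the upward normal and $A$ the shape operator. Put $v=\nu_{n+1}=e^{-w}$. Then $\nabla v=-A\nabla t$ and $\nabla^2t=vA$. For a function $\Phi$ on $\mathbf R^{n+1}$,
$$\langle\nabla\Phi,\nabla t\rangle=\partial_t\Phi-v\,\partial_\nu\Phi,\qquad\nabla^2\Phi=D^2\Phi|_{T\Sigma}+(\partial_\nu\Phi)A.\tag{3.1}$$

The Newton tensors are $T_0=I$ and $T_j=\sigma_jI-T_{j-1}A$. We set $\sigma_j=0$ and $T_j=0$ for $j<0$. The tensors $T_0,\dots,T_{k-1}$ are positive definite. Writing $S:S'=\operatorname{tr}(SS')$, we have [R]
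$$\operatorname{div}T_j=0,\qquad\operatorname{tr}T_j=(n-j)\sigma_j,\qquad T_j:A=(j+1)\sigma_{j+1}.\tag{3.2}$$
The recursion also gives
$$T_j\nabla t=\sigma_j\nabla t+T_{j-1}\nabla v.\tag{3.3}$$

Define
$$T=T_{k-1}-\psi^mT_{l-1},\qquad\tau=\sigma_{k-1},\qquad\alpha=\sigma_{k-1}-\psi^m\sigma_{l-1}.$$
Put $|\xi|_T^2=T(\xi,\xi)$ and $J=\det(I+A^2)^{1/2}$.

**Lemma 3.1.**

*(i) $T>0$, $\ \operatorname{tr}T\le n\tau$, $\ \tau/k\le\alpha\le\tau$, and $\psi^{m-1}\sigma_l\le\tau$.*

*(ii) If $m\le2$, then $J\det T\ge c\,\psi^{2k-2}\tau^{n-1}$.*

*(iii) If $j<l$, then $|T_j\xi|\le C\sqrt\tau\,|\xi|_T$ for every tangent vector $\xi$.*

*Proof.* Diagonalize $A$ with $\kappa_1\ge\dots\ge\kappa_n$. Put $q_j=\sigma_j/\sigma_{j-1}$, and let $\sigma_{j;i}$ be $\sigma_j$ with $\kappa_i$ omitted. Newton's inequality implies $\sigma_j\sigma_{j-2}\le(1-1/j)\sigma_{j-1}^2$ for every real vector. Hence $jq_j\le(j-1)q_{j-1}$ for $2\le j\le k$.

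Since $\psi^m=q_k\cdots q_{l+1}$, we get $q_k\le\psi\le q_{l+1}$. Therefore $\tau/\sigma_l=\psi^m/q_k\ge\psi^{m-1}$. If $l\ge1$, then $\alpha=\tau(1-q_k/q_l)\ge\tau(1-l/k)$.

Let $\partial_i=\partial/\partial\kappa_i$. For $1\le j\le k$,
$$\sigma_{j-1}^2\,\partial_iq_j=\sigma_{j-1;i}\sigma_{j-1}-\sigma_{j-2;i}\sigma_j=\sigma_{j-1;i}^2-\sigma_{j-2;i}\sigma_{j;i}\ge\frac1j\sigma_{j-1;i}^2>0.\tag{3.4}$$
Suppose $\sigma_{j-1;i}<\sigma_{j-1}/2$. Then $\kappa_i\sigma_{j-2;i}>\sigma_{j-1}/2$, and the positivity in (3.4) gives
$$\sigma_{j-1;i}\ge q_j\sigma_{j-2;i}\ge\frac{q_j\sigma_{j-1}}{2\kappa_i}.$$
So in all cases $\partial_iq_j\ge c\min(1,q_j^2/\kappa_i^2)$. Moreover
$$T^{ii}=\sigma_k\,\partial_i\log\frac{\sigma_k}{\sigma_l}=\tau\sum_{j=l+1}^k\frac{q_k}{q_j}\,\partial_iq_j.\tag{3.5}$$
Thus $0<T\le T_{k-1}$, and (i) follows.

Now let $m\le2$, which is automatic in (iii). We use the following standard properties of $\Gamma_k$; see [LT].

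- $\kappa_k>0$, and $|\kappa_i|\le C\kappa_k$ for $i\ge k$.
- $\kappa_1\cdots\kappa_j\le\sigma_j\le C\kappa_1\cdots\kappa_j$ for $j<k$.
- $\sigma_{k-1;i}\ge c\tau$ for $i\ge k$.

For $i\ge k$, (3.4) and the term $j=k$ in (3.5) give $T^{ii}\ge c\tau$. For $i<k$ we have $\kappa_i\ge\kappa_{k-1}\ge cq_{k-1}\ge cq_{l+1}\ge c\psi$. Since $q_kq_{l+1}=\psi^2$ for both $m=1$ and $m=2$, the term $j=l+1$ in (3.5) can be used. We obtain
$$T^{ii}\ge c\,\tau\psi^2/\kappa_i^2\quad(i<k),\qquad T^{ii}\ge c\tau\quad(i\ge k).\tag{3.6}$$
As $J\ge\kappa_1\cdots\kappa_{k-1}$,
$$J\det T\ge\frac{c\,\tau^n\psi^{2k-2}}{\kappa_1\cdots\kappa_{k-1}}\ge c\,\psi^{2k-2}\tau^{n-1}.$$

Finally let $0\le j<l$. Since $\kappa_{k-1}\ge c\psi_0$, both $\sigma_{j;i}$ and $|\kappa_i|\sigma_{j;i}$ are at most $C\kappa_1\cdots\kappa_{k-1}\le C\tau$. By (3.6), $\sigma_{j;i}^2\le C\tau T^{ii}$, which is (iii). ∎

Let $L=T^{ij}\nabla_i\nabla_j$. We have $\operatorname{div}T=-T_{l-1}\nabla\psi^m$ and $T:A=m\psi^m\sigma_l$. So Lemma 3.1 gives
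$$|\langle\operatorname{div}T,\xi\rangle|\le C\sqrt\tau\,|\xi|_T,\qquad0<T:A\le C\tau.\tag{3.7}$$
Differentiating $\sigma_k=\psi^m\sigma_l$ and using the Codazzi equations, we find
$$LX=(T:A)\nu,\qquad L\nu=-(T:A^2)\nu-\sigma_l\nabla\psi^m.\tag{3.8}$$
Here $\sigma_l|D\psi^m|\le C\tau$. Also $\langle\nabla\psi,\nabla t\rangle=-v\,\partial_\nu\psi$ by (3.1). The vertical component of the second equation in (3.8) therefore yields
$$Lw\ge|\nabla w|_T^2+T:A^2-C\tau.\tag{3.9}$$

**Lemma 3.2.** *Let $\theta\ge0$ be bounded, nondecreasing and Lipschitz, or the indicator function of an interval $(s,\infty)$. For every Lipschitz function $\zeta$ with compact support in $\Sigma$,*
$$\int\theta(w)\zeta^2\big(|\nabla w|_T^2+T:A^2\big)\le C\int\theta(w)\big(|\nabla\zeta|_T^2+\tau\zeta^2\big).$$

*Proof.* Multiply (3.9) by $\theta(w)\zeta^2$ and integrate by parts. The term containing $\theta'$ has a favourable sign. The terms $2\theta\zeta T(\nabla\zeta,\nabla w)$ and $\theta\zeta^2\langle\operatorname{div}T,\nabla w\rangle$ are absorbed using (3.7) and Cauchy's inequality. The indicator function is obtained by monotone approximation. ∎

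**Lemma 3.3.** *Let $\bar\sigma=\sigma_0+\dots+\sigma_{k-1}$. For every $t_0$,*
$$\int_{\{|x|\le3/4,\ t_0\le t\le t_0+1\}}\bar\sigma\le C(n).$$

*Proof.* Let $0\le j<k$, and let $\Phi$ be a smooth function on $\mathbf R^{n+1}$ that vanishes for $|x|\ge r$, where $r<1$. Integrate $\operatorname{div}(\Phi T_j\nabla t)$, use (3.1)–(3.3), and integrate the term $T_{j-1}(\nabla v,\nabla\Phi)$ by parts. This gives
$$\int\sigma_j\partial_t\Phi+(j+1)\int\sigma_{j+1}v\Phi=\int v\big[(j+1)\sigma_j\partial_\nu\Phi+T_{j-1}:D^2\Phi\big].$$
Note that $v\,dA=dx$ and $|T_{j-1}|\le C\sigma_{j-1}$. Taking $\Phi=\varphi(x)\ge0$, we obtain by induction on $j$ that $\int_{B_r}\sigma_j\,dx\le C(n,r)$ for $j\le k$ and $r<1$.

Now take $\Phi=\varphi(x)\zeta(t)$, where $\varphi=1$ on $B_{3/4}$ and $\zeta\ge0$ is nondecreasing, with $\zeta'=1$ on $[t_0,t_0+1]$ and $\|\zeta\|_{C^2}\le C$. The right side is bounded, and both terms on the left are nonnegative. ∎

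## 4. Integral estimate

In this section we prove Theorem 2.3. We treat the case $u\le M$. If $u\ge-M$, replace $t$ by $-t$ in the weight $a(t)$ below. This changes the sign of the left side of (4.6) and does not affect the estimates.

Let $c_1\in(0,1)$ be a small constant, to be fixed later. The constants $C$ do not depend on it. Set
$$\lambda=\frac{\beta}{16(M+\sqrt\beta)},\qquad p=\frac{c_1\lambda}{\sqrt\beta},\qquad G=\frac\beta p=\frac{16}{c_1}\sqrt\beta\,(M+\sqrt\beta).$$
Then $\lambda\le\sqrt\beta/16$, $\ \lambda M\le\beta/16$, and $p\le\min(\lambda,c_1/16)$.

Choose a smooth function $a(t)$ with $a(0)=0$, $\ \lambda\le a'\le\lambda+1$ and $|a''|\le2$, such that
$$a'=\lambda+1\ \text{ for }t\le1,\qquad a'=\lambda\ \text{ for }t\ge2.$$
For $t\le M$ we have $a'e^a\le e^2\lambda e^{\lambda t}+e^{\lambda M}e^t\mathbf 1_{\{t\le2\}}$. Summing Lemma 3.3 over unit intervals, and using $\lambda/(1-e^{-\lambda})\le1+\lambda$, we get
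$$\lambda\int_{\{|x|\le3/4\}}e^a\bar\sigma\le\int_{\{|x|\le3/4\}}a'e^a\bar\sigma\le CQ,\qquad Q:=\beta e^{\beta/16}.\tag{4.1}$$

Fix $\eta\in C_c^\infty(B_{3/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Put
$$f=\beta|x|^2,\qquad\Phi=\eta^2e^{a-f},\qquad\chi=e^{p\min(w,G)}.$$
Then $1\le\chi\le e^\beta$ and $|\nabla\chi|_T\le p\chi|\nabla w|_T$. We shall estimate
$$N=\int\chi\Phi\,a'\tau$$
with the help of
$$N_w=\int\chi\Phi|\nabla w|_T^2,\qquad N_f=\int\chi\Phi|\nabla f|_T^2,\qquad N_\eta=\int\chi e^{a-f}|D\eta|^2\tau.$$
Since $f\ge\beta/4$ on the support of $D\eta$, (4.1) gives
$$\lambda N_\eta\le Ce^{3\beta/4}Q.\tag{4.2}$$
Also $\beta+(a')^2\le3\beta a'/\lambda$. Hence
$$\int\chi\Phi\big(\beta+(a')^2\big)\tau+N_\eta\le3Y,\qquad Y:=\frac\beta\lambda N+N_\eta.\tag{4.3}$$

*Step 1. Energy bound.* Apply Lemma 3.2 with $\theta(w)=\chi$ and $\zeta=\eta e^{(a-f)/2}$. By (4.3),
$$N_w\le C(N_f+Y).$$
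The direct bound $|\nabla f|_T^2\le C\beta^2\tau$ is too weak for our purpose. Instead we integrate $\operatorname{div}(\chi\Phi T\nabla f)$, which gives
$$N_f=\int\chi\Phi\big[Lf+\langle\operatorname{div}T,\nabla f\rangle+a'T(\nabla t,\nabla f)\big]+\int\Phi\,T(\nabla\chi,\nabla f)+2\int\chi\eta e^{a-f}T(\nabla\eta,\nabla f).$$
By (3.1) and (3.7), $Lf\le C\beta\tau$. So (3.7), (4.3) and the Cauchy–Schwarz inequality give
$$N_f\le CY+C\sqrt{N_f}\,\big(\sqrt Y+p\sqrt{N_w}\big).$$
Hence $N_f\le C(Y+p^2N_w)$. If $c_1$ is small, it follows that
$$N_w\le CY.\tag{4.4}$$

*Step 2. Vertical flux.* Let $\hat\chi=(\chi-e^{\beta/2})_+$. It vanishes unless $v<e^{-G/2}$, and $\hat\chi\le v^{-p}$. Regard $\hat\chi$ as a function of $v$, and let $\Psi$ be its primitive with $\Psi(0)=0$. Then $\nabla\Psi=\hat\chi\nabla v$. Since $p\le1/2$, both $v\hat\chi$ and $\Psi$ are at most $2e^{-G/4}$. As $e^{-G/4}\le4/G\le4p\le4\lambda$, we have
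$$v\hat\chi+\Psi\le C\lambda,\qquad v\hat\chi\le Cp\chi.\tag{4.5}$$

By (3.3),
$$T\nabla t=\alpha\nabla t+S\nabla v,\qquad S=T_{k-2}-\psi^mT_{l-2}.$$
Integrate $\operatorname{div}(\hat\chi\Phi T\nabla t)$, and then integrate the term $S(\nabla\Psi,\nabla\Phi)$ by parts. Since $\partial_t\Phi=a'\Phi$, we obtain
$$\begin{aligned}\int\hat\chi\Phi\,a'\alpha={}&\int v\hat\chi\,\big(\alpha\,\partial_\nu\Phi-\Phi\,T:A\big)+\int\Psi\operatorname{div}(S\nabla\Phi)\\&-\int\Phi\,T(\nabla t,\nabla\hat\chi)-\int\hat\chi\Phi\langle\operatorname{div}T,\nabla t\rangle.\end{aligned}\tag{4.6}$$

By (3.2), $|S|+|S:A|+|\operatorname{div}S|\le C\bar\sigma$. Also $\Phi+|D\Phi|+|D^2\Phi|\le C\beta^2e^a$. So, by (3.1), (4.1) and (4.5), the first two integrals on the right are bounded in absolute value by $C\beta^2Q$.

Next, by (3.3) and Lemma 3.1(iii),
$$|\langle\operatorname{div}T,\nabla t\rangle|=\big|\langle\nabla\psi^m,\ \sigma_{l-1}\nabla t+T_{l-2}\nabla v\rangle\big|\le Cv\big(\bar\sigma+\sqrt\tau\,|\nabla w|_T\big).$$
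Using (4.1), (4.5) and $a'\ge\lambda$, we bound the last two integrals in absolute value by
$$CQ+Cp\int\chi\Phi\sqrt\tau\,|\nabla w|_T\le CQ+Cp\sqrt{NN_w/\lambda}.$$

The left side of (4.6) is at least $N/k-Ce^{\beta/2}Q$, because $\alpha\ge\tau/k$ and $\hat\chi\ge\chi-e^{\beta/2}$. Therefore
$$N\le C\frac{p^2}\lambda N_w+C\beta^2e^{\beta/2}Q.\tag{4.7}$$

*Step 3. Conclusion.* We have $p^2/\lambda=c_1^2\lambda/\beta$. By (4.4) and (4.2),
$$\frac{p^2}\lambda N_w\le Cc_1^2N+Ce^{3\beta/4}Q.$$
Fix $c_1$ so small that the first term can be absorbed in (4.7). Then
$$N\le C\beta^3e^{13\beta/16}.$$
On $\Sigma_{1/4}\cap\{w\ge G\}$ we have $\eta=1$, $\ a'\ge1$, $\ \chi=e^\beta$, and $a-f\ge-\frac14-\frac\beta{64}-\frac\beta{16}$. Hence
$$\int_{\Sigma_{1/4}\cap\{w\ge G\}}\tau\le C\beta^3e^{-7\beta/64}\le Ce^{-\beta/10}.$$
This proves Theorem 2.3. ∎

## 5. Interior gradient estimate

In this section $m\le2$. Put
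$$\delta=\psi_0^{2k-2},\qquad\Theta=\tau+T:A^2.$$
The next lemma applies Brendle's form of the Alexandrov–Bakelman–Pucci method [B] to the immersion
$$F=(X,\nu):\Sigma\to\mathbf R^{2n+2}.$$
Sobolev inequalities weighted by a positive tensor are due to Serre [S] in Euclidean domains, and to Wu and Yi [WY] on submanifolds. We give the short proof of the version we need. Its point is that, by Lemma 3.1(ii), the weight on the left is $\tau$ itself.

**Lemma 5.1.** *If $\varphi\ge0$ is Lipschitz and supported in $\Sigma_{1/4}$, then*
$$\delta\Big(\int\varphi^{\frac n{n-1}}\tau\Big)^{n-1}\le C\Big(\int|\nabla\varphi|_T\sqrt\Theta+\varphi\,\Theta\Big)^n.$$

*Proof.* Let $\Omega$ be the graph of $u$ over $\overline B_{1/2}$, with outer conormal $\mathbf n$. Suppose first that $\varphi$ is smooth and positive on $\Omega$. Define the $\mathbf R^{2n+2}$-valued functions
$$V=\operatorname{div}(\varphi T\nabla F)\ \text{ in }\Omega,\qquad b=\varphi\,T(\nabla F,\mathbf n)\ \text{ on }\partial\Omega.$$
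Put $Z=\int_\Omega|V|+\int_{\partial\Omega}|b|$. Choose $\gamma>0$ so that $f=\gamma\varphi^{n/(n-1)}\tau$ satisfies $\int_\Omega f=Z$. The function $|V|$ is Lipschitz, and $|b|$ is smooth and positive. Hence the Neumann problem
$$\operatorname{div}(\varphi T\nabla U)=f-|V|\ \text{ in }\Omega,\qquad\varphi\,T(\nabla U,\mathbf n)=|b|\ \text{ on }\partial\Omega$$
has a solution $U\in C^2(\Omega)$.

For $z\in\mathbf R^{2n+2}$ with $|z|<1$, put $U_z=U-\langle z,F\rangle$. Then $T(\nabla U_z,\mathbf n)>0$ on $\partial\Omega$, so $U_z$ has an interior minimum. At any critical point of $U_z$ where $B=\nabla^2U_z\ge0$,
$$\varphi\,T:B=\operatorname{div}(\varphi T\nabla U_z)=f-|V|-\langle z,V\rangle\le f.$$
By the arithmetic–geometric mean inequality,
$$\det B\le\frac{f^n}{\varphi^n\det T}.\tag{5.1}$$

The metric induced by $F$ is $I+A^2$, with volume element $J\,dA$. Let $\tilde\nabla U\in\mathbf R^{2n+2}$ be the gradient of $U$ on $F(\Omega)$. On the normal bundle of $F(\Omega)$ consider the map
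$$(X,y)\mapsto z=\tilde\nabla U(X)+y.$$
For this value of $z$, the point $X$ is critical for $U_z$. The Jacobian of the map is the determinant of the Hessian of $U_z$ at $X$ with respect to the induced metric; compare [B]. At a critical point the Hessian does not depend on the connection, so the Jacobian equals $J^{-2}\det B$.

We have seen that the set where $|z|<1$ and $B\ge0$ is mapped onto the unit ball. On this set $|y|<1$. The area formula, (5.1) and Lemma 3.1(ii) give
$$c\le\int_\Omega\frac{f^n}{\varphi^nJ\det T}\le\frac{C\gamma^n}\delta\int_\Omega\varphi^{\frac n{n-1}}\tau.$$
By the choice of $\gamma$, this says that $\delta\big(\int_\Omega\varphi^{n/(n-1)}\tau\big)^{n-1}\le CZ^n$.

The components of $F$ satisfy $\sum_i|\nabla F^i|_T^2=\operatorname{tr}T+T:A^2\le n\Theta$. With (3.7) and (3.8), this gives
$$|V|\le C\big(|\nabla\varphi|_T\sqrt\Theta+\varphi\,\Theta\big).$$
For $\varphi$ as in the statement, apply the result to $\varphi_\varepsilon+\varepsilon$, where $\varphi_\varepsilon\ge0$ is a smooth approximation vanishing near $\partial\Omega$. The boundary term is $O(\varepsilon)$, and we let $\varepsilon\to0$. ∎

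**Lemma 5.2.** *We have*
$$\int_{\Sigma_{1/4}\cap\{w>w(0)-2\}}\tau\ge c\,\delta.$$

*Proof.* We use De Giorgi's iteration. For $j\ge0$ put
$$s_j=w(0)-1-2^{-j},\qquad r_j=\frac{1+2^{-j}}8,\qquad\mu_j=\int_{\Sigma_{r_j}\cap\{w>s_j\}}\tau.$$
Let $\zeta_j$ be a cut-off function supported in $\{|X|<r_j\}$, equal to 1 on $\{|X|\le r_{j+1}\}$, with $|D\zeta_j|\le C2^j$. Let
$$\varphi=\zeta_j^2\min\{1,\,2^{j+1}(w-s_j)_+\}.$$
By Cauchy's inequality and Lemma 3.2,
$$\int|\nabla\varphi|_T\sqrt\Theta+\varphi\,\Theta\le C2^j\int_{\{w>s_j\}}\Big(\zeta_j^2\big(|\nabla w|_T^2+\Theta\big)+|\nabla\zeta_j|_T^2\Big)\le C8^j\mu_j.$$
Since $\varphi=1$ on the set defining $\mu_{j+1}$, Lemma 5.1 gives $\delta\mu_{j+1}^{n-1}\le C(8^j\mu_j)^n$. Hence
$$\mu_{j+1}/\delta\le C\,64^j\,(\mu_j/\delta)^{n/(n-1)}.$$
If $\mu_0/\delta$ were below a suitable constant $c$, then $\mu_j\to0$. This is impossible, because every $\mu_j$ is at least the integral of $\tau>0$ over the nonempty open set $\Sigma_{1/8}\cap\{w>w(0)-1\}$. ∎

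*Proof of Theorems 2.1 and 2.2.* Take $\beta=C_1\log(e+1/\delta)$, with $C_1\ge1$ so large that the right side of (2.4) is smaller than the lower bound in Lemma 5.2. Then the set in Lemma 5.2 cannot be contained in the set in (2.4). Hence
$$w(0)\le2+C\sqrt\beta\,(M+\sqrt\beta).$$
This proves Theorem 2.2. For (1.2) we have $l=0$, so the constants do not depend on $\psi_0$. Moreover $\delta=\psi_0^2$, so $\beta\le CK$. This proves Theorem 2.1. ∎

## 6. Examples

We now prove Theorem 2.4. The solution will be trapped by barriers near a vertical cylinder that itself solves (1.2). Constants in this section depend only on $n$. We first fix $\rho$ small and then $K_0$ large.

*Step 1. The cylinder.* Write $x=(y,x_n)$ with $y\in\mathbf R^{n-1}$, and let $r=|y|\le\rho\le1/2$. Define $h(y)=h(r)$ by
$$h(0)=0,\qquad\frac{h'}{\sqrt{1+(h')^2}}=r\omega,\qquad\omega=\rho\,e^{K(r^2-1)}.$$
For a function $\tilde h(y,t)$, put
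$$\mathcal A[\tilde h]=(1+|D\tilde h|^2)^{-1/2}\,P\,D^2\tilde h\,P,\qquad P=(I+D\tilde h\otimes D\tilde h)^{-1/2}.$$
The eigenvalues of this matrix are the principal curvatures of $\{x_n=\tilde h\}$, for the normal pointing towards increasing $x_n$.

The matrix $A_0=\mathcal A[h]$ has the eigenvalue $\omega(1+2Kr^2)$ in the radial direction, $\omega$ in the other $n-2$ directions of $y$, and $0$ in the $t$ direction. Its trace is $H_0=\omega(n-1+2Kr^2)$. Define $\psi=\psi(y)>0$ by
$$\psi^2=\sigma_2(A_0)=(n-2)\,\omega^2\Big(\frac{n-1}2+2Kr^2\Big).$$
Since $\rho e^{-K}\le\omega\le\rho e^{-3K/4}$, we have $\psi\ge\rho e^{-K}$ and
$$\psi+|D\psi|+|Dh|+|D^2h|\le C\rho\,e^{-K/2}.\tag{6.1}$$
If $K=0$, then $\psi$ is constant. From the formula for $\mathcal A$, whenever $|Dg|\le1$,
$$\big|\mathcal A[h\pm g]-A_0\mp D^2g\big|\le C|Dg||D^2h|+C\big(|Dh|+|Dg|\big)^2|D^2g|.\tag{6.2}$$

*Step 2. Barriers.* Consider the following two kinds of positive functions $g(y,t)$.

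(a) $g$ is a constant multiple of $\exp(\pm t-2r^2)$, at points where $g\le2\rho$.

(b) $K\ge K_0$, and $g$ is a constant multiple of $\exp(\pm\lambda t-Kr^2/2)$ with $\lambda=\sqrt K/2$, at points where $g\le e^{-2K}$.

We claim that in both cases:
$$\begin{aligned}&\mathcal A[h-g]\in\Gamma_2\ \text{ and }\ \sigma_2(\mathcal A[h-g])>\psi^2;\\&\text{if }\mathcal A[h+g]\in\Gamma_2,\ \text{ then }\ \sigma_2(\mathcal A[h+g])<\psi^2.\end{aligned}\tag{6.3}$$

In case (a), (6.1) and (6.2) give $\mathcal A[h\mp g]=A_0\pm gB_\pm$, where
$$B_\pm=\operatorname{diag}(4,\dots,4,-1)+O(\rho).$$
As $n\ge3$, we have $B_\pm\in\Gamma_2$ for small $\rho$. Then (6.3) follows because $\Gamma_2$ is a convex cone on which $\sqrt{\sigma_2}$ is superadditive.

In case (b), $D_y^2g=(K^2y\otimes y-KI)g$ and $g_{tt}=\lambda^2g$. Using $\omega Kr^2\le H_0/2$, we get
$$(H_0I-A_0):D^2g=\big[\lambda^2H_0-(n-2)KH_0+(n-2)\omega K^2r^2\big]g\le-\tfrac14KH_0\,g.$$
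For any symmetric matrix $B$,
$$\sigma_2(A_0+B)=\psi^2+(H_0I-A_0):B+\sigma_2(B).$$
Take $B=\mathcal A[h\mp g]-A_0$. We have $|Dg|\le CKg$ and $|D^2g|\le CK^2g$. By (6.1) and (6.2), $B=\mp D^2g+o(1)g$ as $K\to\infty$. Since $g\le e^{-2K}$ and $H_0\ge\rho e^{-K}$, we also have $|B|=o(1)H_0$ and $\sigma_2(B)=o(1)H_0g$. Thus (6.3) holds if $K_0$ is large.

Put $d=x_n-h(y)$, so that $|d|\le2\rho$ in $B_\rho$. Define
$$b_1=M+2r^2+\log|d|\qquad\text{for }d\ne0,$$
and, if $K\ge K_0$,
$$b_2=M-2K+\lambda^{-1}\big(\tfrac12Kr^2+\log|d|\big)\qquad\text{for }0<|d|\le e^{-2K}.$$
Both functions are at most $M$ and tend to $-\infty$ as $d\to0$. Also $b_2\le b_1$ where $|d|=e^{-2K}$.

Over $\{d<0\}$ the graph of $b_i$ has the form $x_n=h-g$. Over $\{d>0\}$ the graph of $-b_i$ has the form $x_n=h+g$. Here $g$ is of type (a) for $i=1$ and of type (b) for $i=2$. On each graph the upward normal points towards increasing $x_n$. By (6.3), $b_i$ is a strict admissible subsolution of (1.2) in $\{d<0\}$, and $-b_i$ is a strict supersolution in $\{d>0\}$.

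*Step 3. The solution.* Choose $\varepsilon>0$ so small that $b_i<-M-1$ where $0<|d|<\varepsilon$. Let $\phi$ be a smooth function on $\partial B_\rho$ with $|\phi|\le M$, such that
$$\phi=M\ \text{ where }d\le-\varepsilon,\qquad\phi=-M\ \text{ where }d\ge\varepsilon.$$

We use the following existence theorem [I, ILT]. Let $n\ge3$, and let $\psi$ be smooth and positive on $\overline B_\rho$, with $\psi^2<\binom{n-1}2\rho^{-2}$. If (1.2) has a bounded admissible subsolution, then for any smooth boundary values it has an admissible solution that is smooth on $\overline B_\rho$.

By (6.1) the hypotheses hold for small $\rho$, with a spherical cap of radius $2\rho$ as the subsolution. Let $u$ be the solution with $u=\phi$ on $\partial B_\rho$. The maximum principle and comparison with the cap give $-M-1\le u\le M$.

We claim that
$$u\ge b_i\ \text{ where }d<0,\qquad u\le-b_i\ \text{ where }d>0,\tag{6.4}$$
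on the domain of $b_i$. These inequalities hold on $\partial B_\rho$ and near $\{d=0\}$, by the choice of $\varepsilon$ and $\phi$. By (6.3), $u-b_i$ has no interior minimum in $\{d<0\}$, and $u+b_i$ has no interior maximum in $\{d>0\}$. This proves (6.4) for $i=1$. The case $i=1$ supplies the remaining boundary inequality on $\{|d|=e^{-2K}\}$, and the case $i=2$ follows.

On the axis $y=0$ we have $d=x_n$. Let
$$d_0=e^{1-M}\ \text{ if }K=0,\qquad d_0=e^{-\lambda(M-2K-1)}\ \text{ if }K\ge K_0.$$
Since $M\ge5K+K_0$, we have $d_0<\min(\rho/2,\,e^{-2K})$ when $K_0$ is large. By (6.4), with $i=1$ in the first case and $i=2$ in the second,
$$u(0,-d_0)\ge1,\qquad u(0,d_0)\le-1.$$
So at some point of the segment between these two points,
$$|Du|\ge1/d_0\ge\exp\big\{\tfrac18M\sqrt{1+K}\big\}.$$
This proves Theorem 2.4. ∎

*Remark 6.1.* If $\psi$ is not required to be constant, there is an explicit example for every $l<k\le n-1$. Let $s(r)=2r/(1+r^2)$ with $r=|x|$. For $0<\varepsilon<1/2$ define a smooth radial function $u_\varepsilon$ by
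$$\frac{u_\varepsilon'}{\sqrt{1+(u_\varepsilon')^2}}=(1-\varepsilon)s.$$
Its principal curvatures are $(1-\varepsilon)(s',s/r,\dots,s/r)$. They lie in $\Gamma_{n-1}$ for $r\le1$, and hence for $r\le1+R$ with some $R=R(n)>0$. So $u_\varepsilon$ solves (1.1) with right side $(1-\varepsilon)\psi_1$, where $\psi_1$ is a fixed smooth positive function on $\overline B_{1+R}$.

Since $1-(1-\varepsilon)^2s^2\ge c\,(\varepsilon+(r-1)^2)$, we have $\operatorname{osc}u_\varepsilon\le C\log(1/\varepsilon)$. On the other hand, $u_\varepsilon'(1)\ge c\,\varepsilon^{-1/2}$. Restricting to a ball of radius $R$ centred on the unit sphere, we see that the linear exponent in Theorem 2.2 cannot be lowered.
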